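\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\In}{\mathcal{L}_{\rho}}

\begin{document}

\title{On the linearization of rational flows of an inhomogeneous string}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colville, Gomez and Szmigielski constructed deformations of an inhomogeneous string, rational in the spectral parameter, which preserve the spectrum and act linearly on the spectral data for Dirichlet, Neumann and mixed boundary conditions. We give a short proof of their theorem. A first variation and a classical Wronskian identity yield a single formula for the evolution of the solution of the string equation, and all nine cases of the theorem are read off from it. Smooth and discrete densities, and any number of poles, are covered together. An appendix extends the result to arbitrary finite measures supported away from the endpoints.
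\end{abstract}

\tableofcontents

\section{Introduction}

A string of unit length and unit tension, with mass density $\rho$, vibrates according to $\rho f_{\tau\tau}=f_{xx}$. Its standing waves, of frequency $\sqrt z$, are the nonzero solutions of
\begin{equation}\label{eq:BVP}
-v_{xx}=z\rho v,\quad 0<x<1,\qquad v_x(0)-hv(0)=0,\quad v_x(1)+Hv(1)=0 .
\end{equation}
The parameters $h,H\in[0,\infty]$ describe the ends: the value $0$ gives a Neumann condition ($\mathcal N$), the value $\infty$ a Dirichlet condition ($\mathcal D$), and any other value a mixed one ($\mathcal M$).

The inverse spectral theory of Borg \cite{Borg} and Krein \cite{KK} shows that many strings share the same frequencies, so one may look for evolution equations which move $\rho$ among such strings. Early examples are due to Sabatier \cite{Sab}. The best known one is the Camassa--Holm equation (CH) \cite{CH}, which Beals, Sattinger and Szmigielski related to the Dirichlet string \cite{BSS1,BSS2}. For arbitrary $h$ and $H$, Colville, Gomez and Szmigielski \cite{CGS} built flows out of products of solutions of the string equation. Their main result \cite[Theorem 5.16]{CGS} says that, for smooth and for discrete densities,
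\begin{enumerate}
\item these flows preserve the spectrum of \eqref{eq:BVP};
\item the data $v(1)$, $v_x(1)$ obey linear equations, with an explicit rate $\beta$ which is a constant of motion.
\end{enumerate}

Their proof starts from a zero curvature equation, finds the boundary conditions which its generator must satisfy, and arrives at equations for the spectral data containing an unknown factor $K$. The theorem then depends on showing $K=-1$. This takes a bilinear concomitant to get $K^2=1$, a nonvanishing lemma, and an analytic continuation to fix the sign, with a separate expansion in the $\mathcal N$--$\mathcal N$ case \cite[Lemmas 5.4--5.6]{CGS}. Discrete strings require in addition a distributional Lax pair \cite[Appendix I]{CGS}. The sequel by G\'orski and Szmigielski \cite{GS} treats poles of higher order by means of Green's functions. It relies on \cite{CGS} for isospectrality and excludes the $\mathcal N$--$\mathcal N$ case.

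The present paper avoids all of these steps by differentiating $v$ directly along the flow. The outcome is
\begin{equation}\label{eq:intro}
v_t=\sum_k\gamma_k(z)\,W(\phi_k,v)\,\psi_k ,
\end{equation}
where $W$ is the Wronskian and $\phi_k$, $\psi_k$ are solutions, at fixed values of the spectral parameter, which satisfy the left and the right boundary condition respectively. Near $x=1$ the Wronskians are constant, so $v_t$ satisfies the right boundary condition for every $z$. This is statement 1. Interchanging $\phi_k$ and $\psi_k$ in \eqref{eq:intro} produces an extra term $2\beta v$, and this is statement 2.

The tools are not new. Combining the gradient of the spectral data with a Wronskian identity for products of solutions is the standard way to compute Poisson brackets; see \cite{ZF,PT} for the Schr\"odinger equation. The closest instances are the computations of Vaninsky \cite[Section 6]{Van} for the string and of Constantin and Ivanov \cite[(87)--(91)]{CI} for CH. Wronskian terms like those in \eqref{eq:intro} occur in Lax pairs with self-consistent sources \cite{HYZ}. Our contribution is to observe that these tools prove the whole theorem of \cite{CGS}, and that they work for point masses, and indeed for general measures. No result of \cite{CGS} or \cite{GS} is used.

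Section \ref{sec:string} fixes the notation, and Section \ref{sec:variation} computes the first variation. The theorem is proved in Section \ref{sec:rational} and illustrated in Section \ref{sec:examples}. The Appendix, on which nothing else depends, deals with general measures, a case left open in \cite{CGS}.

\section{The string equation and its deformations}\label{sec:string}

As in \cite{CGS}, the density depends on a parameter $t$ ranging over an interval, and belongs to one of two classes:
\begin{enumerate}
\item \emph{smooth}: $\rho\ge0$ is $C^1$ in $(x,t)$;
\item \emph{discrete}: $\rho=\sum_{j=1}^Nm_j\delta_{x_j}$, where $m_j>0$ and $0<x_1<\dots<x_N<1$ are $C^1$ in $t$.
\end{enumerate}
In both cases $\rho$ is assumed to vanish on intervals $I_0$, $I_1$ around the left and the right endpoint. All arguments are local in $t$, so we keep these intervals fixed.

We write $D_x$ for the distributional derivative and $f_x$ for the pointwise one. \emph{At a corner of $f$, the symbol $f_x$ stands for the mean of the one-sided derivatives}, as in \cite{BSS2,CGS}. This applies in particular to the Wronskian $W(f,g)=fg_x-f_xg$. For piecewise $C^1$ functions which take their mean values at jumps, the Leibniz rule
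\begin{equation}\label{eq:Leibniz}
D_x(FG)=F\,D_xG+G\,D_xF
\end{equation}
holds, since at a jump it reads
$F_+G_+-F_-G_-=\frac{F_++F_-}2(G_+-G_-)+\frac{G_++G_-}2(F_+-F_-)$.
Computations in $x$ are therefore the same for both classes. For instance, we have Lagrange's identity
\begin{equation}\label{eq:Lagrange}
D_xW(f,g)=(\mu-\lambda)fg\,\rho\qquad\text{if}\quad D_x^2f=\lambda\rho f,\quad D_x^2g=\mu\rho g .
\end{equation}

Let $\phi(x;\lambda)$ and $\psi(x;\lambda)$ be the solutions of $D_x^2f=\lambda\rho f$ with
\[
(\phi,\phi_x)(0)=\begin{cases}(1,h),&h<\infty,\\(0,1),&h=\infty,\end{cases}
\qquad
(\psi,\psi_x)(1)=\begin{cases}(1,-H),&H<\infty,\\(0,-1),&H=\infty.\end{cases}
\]
They are entire in $\lambda$. We put
\[
\omega(x;\lambda)=\phi(x;\lambda)\psi(x;\lambda),\qquad D(-\lambda)=W(\psi,\phi),\qquad v(x)=\phi(x;-z);
\]
by \eqref{eq:Lagrange}, $D$ does not depend on $x$. The \emph{spectral data} $A_1(z),B_1(z)$ are defined by $v=A_1(x-1)+B_1$ on $I_1$. Evaluation at $x=1$ gives
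\begin{equation}\label{eq:D}
D(z)=A_1+HB_1\quad(H<\infty),\qquad D(z)=B_1\quad(H=\infty),
\end{equation}
so the spectrum of \eqref{eq:BVP} is the zero set of $D$.

The flows to be studied have the form
\begin{equation}\label{eq:flow}
\rho_t=\In b_0,\qquad\text{where}\quad \In u=D_x(u\rho)+u_x\rho .
\end{equation}
For a discrete string $\rho_t=\sum_j(\dot m_j\delta_{x_j}-m_j\dot x_j\delta'_{x_j})$, and \eqref{eq:flow} is the system
\begin{equation}\label{eq:ODE}
\dot x_j=-b_0(x_j),\qquad \dot m_j=m_j\,b_{0,x}(x_j).
\end{equation}
We pair both sides of \eqref{eq:flow} with continuous, piecewise $C^1$ functions $f$, setting $(g,f)=\int_0^1gf\,dx$ for a function $g$, and $(\delta_a,f)=f(a)$, $(\delta_a',f)=-f_x(a)$. Then, by integration by parts or by inspection,
\begin{equation}\label{eq:pairing}
(\In u,f)=-\int W(u,f)\,d\rho .
\end{equation}

\section{Variation of the mass density}\label{sec:variation}

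Fix $t$ and a point $y\in(0,1]$ which is not an atom of $\rho$. Define $w$ by
\begin{equation}\label{eq:w}
-D_x^2w=z\rho w\ \text{ on }[0,y],\qquad w(y)=0,\quad w_x(y-)=-1,
\end{equation}
and extend it by zero to $[y,1]$. On $[0,y)$ the Wronskian $W(w,v)$ is the constant $v(y)$.

\begin{lemma}\label{lem:variation}
For every smooth or discrete family of densities, $v_t(y)=-z\,(\rho_t,vw)$.
\end{lemma}

\begin{proof}
\emph{Smooth density.} Differentiating the string equation in $t$ gives $W(w,v_t)_x=-z\rho_t\,vw$ on $(0,y)$. Integrate, noting that $W(w,v_t)$ vanishes at $0$ and tends to $v_t(y)$ at $y$.

\emph{Discrete density.} Here $v(y)$ is a polynomial in those $x_j,m_j$ for which $x_j<y$. Fix such a $j$. Let $v^-$ be the affine function equal to $v$ just left of $x_j$, and $w^+$ the affine function equal to $w$ just right of $x_j$. Neither depends on $x_j$ or $m_j$. Since $v_x$ jumps by $-zm_jv$, evaluating $W(w,v)$ at $x_j+$ gives
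\[
v(y)=W(w^+,v^-)-z\,m_j\,(v^-w^+)(x_j),
\]
and the first term is independent of $x_j,m_j$. At $x_j$ we have $v^-_x=v_x+\frac12zm_jv$ and $w^+_x=w_x-\frac12zm_jw$, so $(v^-w^+)_x=(vw)_x$ there. Hence
\[
\frac{\partial v(y)}{\partial m_j}=-z\,(vw)(x_j),\qquad
\frac{\partial v(y)}{\partial x_j}=-z\,m_j\,(vw)_x(x_j),
\]
and the chain rule completes the proof.
\end{proof}

\section{Rational flows: isospectrality and linearization for all boundary conditions}\label{sec:rational}

We need two identities for the product $\omega=\phi\psi$, both classical for smooth $\rho$.

\begin{lemma}\label{lem:product}
For all $\lambda$ and $z$, with $y$ and $w$ as in \eqref{eq:w},
\begin{gather}
\tfrac12D_x^3\omega=\lambda\,\In\omega,\label{eq:third}\\
(z+\lambda)\int W(\omega,vw)\,d\rho=\bigl(W(\phi,v)\,\psi\bigr)(y).\label{eq:exact}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:Leibniz}, $\frac12D_x^2\omega=\lambda\omega\rho+\phi_x\psi_x$ and $D_x(\phi_x\psi_x)=\lambda\omega_x\rho$, which gives \eqref{eq:third}. By \eqref{eq:Leibniz} and \eqref{eq:Lagrange}, on $(0,y)$,
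\begin{align*}
D_x\bigl(W(\phi,v)\,W(\psi,w)\bigr)
&=-(z+\lambda)\bigl(\phi v\,W(\psi,w)+\psi w\,W(\phi,v)\bigr)\rho\\
&=-(z+\lambda)\,W(\phi\psi,vw)\,\rho .
\end{align*}
Integrate over $(0,y)$. At $0$ we have $W(\phi,v)=0$, because $\phi$ and $v$ have the same initial data. At $y-$ we have $W(\psi,w)=-\psi(y)$.
\end{proof}

\begin{definition}[Rational flows]\label{def:flows}
Let $0=\epsilon_0<\epsilon_1<\dots<\epsilon_M$, and let $\alpha_0,\dots,\alpha_M$ be real constants. Write $\phi_k,\psi_k,\omega_k$ for $\phi,\psi,\omega$ at $\lambda=\epsilon_k$, and set
\begin{equation}\label{eq:fields}
\gamma_k=\frac{\alpha_kz}{z+\epsilon_k},\quad
b_0=\sum_{k=0}^M\alpha_k\omega_k,\quad
b=\sum_{k=0}^M\gamma_k\omega_k,\quad
\beta=-\frac12\sum_{k=0}^M\gamma_kD(-\epsilon_k).
\end{equation}
Thus $b=b_0+\sum_{k\ge1}b_{-1}^{(k)}/(z+\epsilon_k)$, with $b^{(k)}_{-1}=-\alpha_k\epsilon_k\omega_k$.
\end{definition}

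\begin{example}\label{ex:onepole}
The flow of \cite[Theorem 5.16]{CGS} is the case $M=1$, $\epsilon_1=\epsilon$, $\alpha_0=-\alpha_1=1/\epsilon$:
\[
b_{-1}=\omega(\cdot\,;\epsilon),\quad b_0=\frac{\omega(\cdot\,;0)-\omega(\cdot\,;\epsilon)}{\epsilon},\quad
\beta=\frac12\Bigl[\frac{D(-\epsilon)-D(0)}{\epsilon}-\frac{D(-\epsilon)}{z+\epsilon}\Bigr].
\]
The flows with several poles in \cite[Theorem 5.9]{CGS} correspond to $\alpha_k=-\mu_k/\epsilon_k$ for $k\ge1$ and $\alpha_0=\mu_0\sum_{k\ge1}1/\epsilon_k$.
\end{example}

\begin{proposition}\label{prop:vt}
A smooth or discrete family satisfies $\rho_t=\In b_0$ if and only if, away from the atoms and for all $z\notin\{-\epsilon_0,\dots,-\epsilon_M\}$,
\begin{equation}\label{eq:master}
\boxed{\,v_t=\sum_{k=0}^M\gamma_k\,W(\phi_k,v)\,\psi_k.\,}
\end{equation}
Equation \eqref{eq:master} can be written in either of the forms
\begin{align}
v_t&=2\beta v+\sum_{k=0}^M\gamma_k\,W(\psi_k,v)\,\phi_k,\label{eq:swapped}\\
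v_t&=\bigl(\beta-\tfrac12b_x\bigr)v+b\,v_x.\label{eq:ZS}
\end{align}
\end{proposition}

\begin{proof}
Put $\sigma=\rho_t-\In b_0$. Lemma \ref{lem:variation}, \eqref{eq:pairing} and \eqref{eq:exact} give
\[
v_t(y)+z(\sigma,vw)=z\int W(b_0,vw)\,d\rho=\sum_k\gamma_k\bigl(W(\phi_k,v)\psi_k\bigr)(y),
\]
so $\sigma=0$ implies \eqref{eq:master}. Conversely, \eqref{eq:master} implies $(\sigma,vw)=0$, and letting $z\to0$ we get $(\sigma,\phi_0\cdot(y-x)_+)=0$. Two derivatives in $y$ yield $\phi_0\sigma=0$, and $\phi_0>0$ on $(0,1]$.

The other two forms follow from $W(\psi_k,\phi_k)=D(-\epsilon_k)$ and the algebraic identities
\[
W(\phi,v)\psi=W(\psi,v)\phi-W(\psi,\phi)v=\omega v_x-\tfrac12\omega_xv-\tfrac12W(\psi,\phi)v.\qedhere
\]
\end{proof}

Equation \eqref{eq:ZS} is the Zakharov--Shabat deformation of \cite{CGS}. It therefore makes no difference whether one starts from that deformation or from the evolution equation for $\rho$.

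\subsection{Evolution of the spectral data}

\begin{theorem}[Colville, Gomez, Szmigielski]\label{thm:main}
Let $0\le h,H\le\infty$. Let $\rho$ be a smooth or discrete family with $\rho_t=\In b_0$, the fields being those of Definition \ref{def:flows}. Then
\begin{equation}\label{eq:constraints}
D_x^3\Bigl(b_0+\sum_{k=1}^M\frac{b_{-1}^{(k)}}{\epsilon_k}\Bigr)=0,\qquad
\tfrac12D_x^3b_{-1}^{(k)}=\epsilon_k\In b_{-1}^{(k)}\quad(1\le k\le M).
\end{equation}
The functions $D$ and $\beta$ do not depend on $t$; in particular, the flow preserves the spectrum of \eqref{eq:BVP}. Away from the poles of $b$, the spectral data evolve as follows.
\begin{enumerate}
\item If $H=\infty$ (cases $\mathcal D$--$\mathcal D$, $\mathcal N$--$\mathcal D$, $\mathcal M$--$\mathcal D$), then $D=B_1$ and
\[
\dot B_1=0,\qquad \dot A_1=2\beta A_1-\tfrac12b_{xx}(1)B_1 .
\]
\item If $H=0$ (cases $\mathcal D$--$\mathcal N$, $\mathcal N$--$\mathcal N$, $\mathcal M$--$\mathcal N$), then $D=A_1$ and
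\[
\dot A_1=0,\qquad \dot B_1=2\beta B_1+b(1)A_1 .
\]
\item If $0<H<\infty$ (cases $\mathcal D$--$\mathcal M$, $\mathcal N$--$\mathcal M$, $\mathcal M$--$\mathcal M$), then $D=A_1+HB_1$ and
\[
\dot A_1+H\dot B_1=0,\qquad \dot A_1-H\dot B_1=2\beta(A_1-HB_1)+b_x(1)(A_1+HB_1).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The sum in parentheses in \eqref{eq:constraints} is $\alpha_0\omega_0$, so both constraints are instances of \eqref{eq:third}.

Now work on $I_1$, where $v_t=\dot A_1(x-1)+\dot B_1$. There all solutions are affine, their Wronskians are constant, and $\psi(\cdot\,;\lambda)=\psi_0$ for every $\lambda$. By \eqref{eq:master}, $v_t$ is a constant multiple of $\psi_0$, whence
\[
\dot D(z)=W(\psi_0,v_t)=0 .
\]
So $D(z)$ is independent of $t$ for all but finitely many $z$, and by continuity for all $z$. By \eqref{eq:fields} the same is true of $\beta$.

Put $\chi=\sum_k\gamma_k\phi_k$. On $I_1$, equations \eqref{eq:swapped} and \eqref{eq:fields} become
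\begin{equation}\label{eq:linear}
\boxed{\,v_t=2\beta v+D(z)\chi,\qquad b=\chi\psi_0 .\,}
\end{equation}
The value $z=0$, where $\gamma_0=\alpha_0$, is included by continuity. Hence
\[
\dot A_1=2\beta A_1+\chi_x(1)D,\qquad \dot B_1=2\beta B_1+\chi(1)D .
\]
In the three cases $\psi_0$ equals $1-x$, $1$ and $1+H(1-x)$. Accordingly $b=\chi\psi_0$ gives
\[
\chi_x(1)=-\tfrac12b_{xx}(1),\qquad \chi(1)=b(1),\qquad \chi_x(1)-H\chi(1)=b_x(1),
\]
respectively. Together with \eqref{eq:D}, these are the stated equations.
\end{proof}

\begin{remark}
We have corrected two misprints in the arXiv statement of \cite[Theorem 5.16]{CGS}. The last constraint is printed there with $\In b_{-1,x}$ in place of $\In b_{-1}$. The $\mathcal N$--$\mathcal N$ case is printed as $\dot A_1=2\beta A_1$, $\dot B_1=b(1)A_1$, which fails in Example \ref{ex:NN}. Item 2 above is what \cite[Proposition 4.1]{CGS} gives for $K=-1$.
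\end{remark}

\begin{remark}
The intermediate facts used in \cite{CGS} are now consequences of the factorization $b=\chi\psi_0$. For $H<\infty$, at $x=1$,
\begin{gather*}
\tfrac12b_{xx}+Hb_x+H^2b=(\chi_x+H\chi)(\psi_{0,x}+H\psi_0)=0,\\
\tfrac12b_x+Hb=\tfrac12W(\psi_0,\chi)=-\beta .
\end{gather*}
These are the boundary condition on $b$ and the relation $K=-1$. For $H=\infty$ they read $b(1)=0$ and $-\frac12b_x(1)=-\beta$. The left endpoint is symmetric.
\end{remark}

\subsection{Coalescing poles and the limit $\epsilon\to0$}

Lemma \ref{lem:product} holds identically in $\lambda$ and may be differentiated in $\lambda$. We can therefore replace the functional $F\mapsto\sum_k\alpha_kF(\epsilon_k)$ by any finite combination $\Lambda$ of values and derivatives at the points $\epsilon_k$, and set
\[
b_0=\Lambda\,\omega,\qquad b=\Lambda\,\frac{z\,\omega}{z+\lambda},\qquad
\chi=\Lambda\,\frac{z\,\phi}{z+\lambda},\qquad 2\beta=-\Lambda\,\frac{z\,D(-\lambda)}{z+\lambda}.
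\]
Proposition \ref{prop:vt} and Theorem \ref{thm:main} hold with the same proofs. The constraints take the form $\frac12D_x^3b+z\In b=z\In b_0$, again by \eqref{eq:third}.

As $\epsilon\to0$, the functional of Example \ref{ex:onepole} tends to $\Lambda F=-F'(0)$. This gives the flow of CH type of \cite[Theorem 5.19]{CGS}, before the rescaling of time made there:
\[
b=b_0+\frac{\omega_0}{z},\qquad b_0=-\partial_\lambda\omega\big|_{\lambda=0},\qquad 2\beta=-D'(0)-\frac{D(0)}{z}.
\]

\section{Examples for a discrete string}\label{sec:examples}

\begin{example}\label{ex:NN}
Take $h=H=0$, $\rho=m\delta_a$, and the flow of Example \ref{ex:onepole}. Then $\omega=1+\lambda m|x-a|$ and $b_0=-m|x-a|$, so the string is stationary by \eqref{eq:ODE}. With $l=1-a$ we find
\[
A_1=-zm,\qquad B_1=1-zml,\qquad 2\beta=\frac{zm}{z+\epsilon},\qquad b(1)=\frac{1-zml}{z+\epsilon}.
\]
Thus $2\beta B_1+b(1)A_1=0=\dot B_1$, in agreement with Theorem \ref{thm:main}, whereas $2\beta A_1\ne0=\dot A_1$ for $z\neq0$.
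\end{example}

\begin{example}
Let $\rho$ be any discrete string and $z_i$ an eigenvalue. Since $D(z_i)=0$, equation \eqref{eq:linear} integrates to
\[
(A_1,B_1)(z_i,t)=e^{2\beta(z_i)t}\,(A_1,B_1)(z_i,0).
\]
The Weyl function, which is $B_1/D$ for $H<\infty$ and $A_1/D$ for $H=\infty$, has simple poles. These stay fixed, and the residue at $z_i$ is multiplied by $e^{2\beta(z_i)t}$. This is the input for the solution of \eqref{eq:ODE} by Stieltjes continued fractions described in \cite[Section 6]{CGS} and \cite{GS}.
\end{example}

\section{Appendix: arbitrary finite measures}

Let $\rho$ be a finite positive measure supported in a compact interval $J\subset(0,1)$, and let $I_1$ lie to the right of $J$. The solution of $D_x^2f=\lambda\rho f$ with data at $a\notin J$ is the unique continuous solution of
\begin{equation}\label{eq:Volterra}
f(x)=f(a)+f_x(a)(x-a)+\lambda\int_a^x(x-\xi)f(\xi)\,d\rho(\xi).
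\end{equation}
Its derivative has bounded variation. The rule \eqref{eq:Leibniz}, with mean values at jumps, holds for all functions of bounded variation \cite{Vol}. Hence Lemma \ref{lem:product} remains true, with the same proof.

Iteration of \eqref{eq:Volterra} bounds $f$ and $f_x$ in terms of the data, $|\lambda|$ and the total mass. The Arzel\`a--Ascoli theorem and uniqueness then give the following continuity property.
\begin{itemize}
\item[(C)] If measures supported in a fixed compact subinterval of $(0,1)$ converge weakly, then the solutions with fixed data outside that subinterval converge uniformly.
\end{itemize}

\begin{theorem}
Let $\rho(t)$ be a weakly continuous family of finite positive measures supported in $J$, which satisfies $\rho_t=\In b_0$ in the sense of distributions, with $b_0$ as in Definition \ref{def:flows}. Then all conclusions of Theorem \ref{thm:main} hold.
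\end{theorem}

\begin{proof}
Apart from Lemma \ref{lem:product}, the proof of Theorem \ref{thm:main} needs only \eqref{eq:master} at points $y\in I_1$. Fix such a $y$.

Let $\eta_\delta\ge0$ be a smooth \emph{even} mollifier supported in $[-\delta,\delta]$, with $\delta$ small. By \eqref{eq:third},
\[
\rho_t=\alpha_0\In\omega_0+\sum_{k\ge1}\frac{\alpha_k}{2\epsilon_k}D_x^3\omega_k .
\]
Since $\omega_0$ is a fixed polynomial, (C) shows that this distribution depends continuously on $t$. Thus $\rho^\delta=\eta_\delta*\rho$ is a smooth family in the sense of Section \ref{sec:string}. Let $v^\delta,w^\delta$ be the corresponding solutions, and put $f^\delta=\eta_\delta*(v^\delta w^\delta)$ near $J$. Lemma \ref{lem:variation}, applied to $\rho^\delta$, gives
\begin{equation}\label{eq:mollified}
v^\delta(y)\Big|_{t_1}^{t_2}=-z\int_{t_1}^{t_2}(\In b_0,f^\delta)\,dt
=z\int_{t_1}^{t_2}\!\!\int W(b_0,f^\delta)\,d\rho\,dt .
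\end{equation}

Fix $t$ and let $\delta\to0$. By (C), $v^\delta\to v$ and $w^\delta\to w$ uniformly, so $f^\delta\to vw$ on $J$. We claim that $f^\delta_x\to(vw)_x$ at every point of $J$. Work in a small neighbourhood of $J$. The function $v_x^\delta-\eta_\delta*v_x$ vanishes to the left of the support of $\rho^\delta$, and its derivative
\[
-z\int\eta_\delta(x-\xi)\bigl(v^\delta(x)-v(\xi)\bigr)\,d\rho(\xi)
\]
has $L^1$ norm at most $|z|\,\rho(J)\sup_{|x-\xi|\le\delta}|v^\delta(x)-v(\xi)|$, which tends to $0$. Hence $v^\delta_x=\eta_\delta*v_x+o(1)$ uniformly. The same argument, started from the right, applies to $w$. Consequently, on $J$,
\[
f_x^\delta=w\cdot(\eta_\delta*\eta_\delta*v_x)+v\cdot(\eta_\delta*\eta_\delta*w_x)+o(1).
\]
As $\eta_\delta*\eta_\delta$ is even, each convolution converges everywhere to the mean of the one-sided limits. This proves the claim.

The integrand in \eqref{eq:mollified} and the total mass of $\rho$ are bounded uniformly in $\delta$ and in $t\in[t_1,t_2]$. Dominated convergence and \eqref{eq:exact} now give
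\[
v(y)\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\sum_k\gamma_k\bigl(W(\phi_k,v)\psi_k\bigr)(y)\,dt .
\]
All solutions are affine on $I_1$, so by (C) the last integrand is continuous in $t$. Differentiating in $t_2$ yields \eqref{eq:master} at $y$.
\end{proof}

\end{document}
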